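\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\E}{\mathbb{E}}

\title{Coloring with $\Delta$ colors in linear communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\ge 3$, and with no $K_{\Delta+1}$. By Brooks' Theorem, $G$ is $\Delta$-colorable. Flin and Mittal asked how many bits two players must exchange to find such a coloring when the edges of $G$ are partitioned between them, and noted that $O(n\log n+n\log^2\Delta)$ bits suffice. We show that $O(n)$ bits suffice for a randomized protocol and that $O(n\log(2n/\Delta))$ bits suffice for a deterministic one. Both bounds are optimal whenever $n\ge 2\Delta+2$.
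\end{abstract}

\section{Introduction}

The greedy algorithm colors a graph of maximum degree $\Delta$ with $\Delta+1$ colors. Brooks' Theorem tells us when one of these colors can be saved.

\begin{theorem}[Brooks' Theorem~\cite{brooks}]
Let $\Delta\ge3$. A graph with maximum degree at most $\Delta$ is $\Delta$-colorable unless it contains $K_{\Delta+1}$.
\end{theorem}

We study the cost of finding this coloring in the two-party communication model. Alice and Bob know the vertex set $V=[n]$ and an integer $\Delta$ with $3\le\Delta<n$. The edges of a graph $G$ on $V$ are partitioned between them. In the \emph{$\Delta$-coloring problem}, they are promised that $G$ has maximum degree at most $\Delta$ and no $K_{\Delta+1}$, and they must both output the same proper $\Delta$-coloring of $G$. Only the bits they exchange are counted. Randomized protocols use public coins.

With one more color, the randomized complexity is known.

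\begin{theorem}[Flin and Mittal~\cite{FM}]\label{thm:FM}
There is a zero-error randomized protocol that finds a $(\Delta+1)$-coloring of an $n$-vertex graph of maximum degree $\Delta$ with $O(n)$ bits of communication in expectation.
\end{theorem}

Flin and Mittal also gave an $\Omega(n)$ lower bound, and Chang, Mishra, Nguyen and Salim~\cite{CMNS} later achieved $O(n)$ expected bits in $O(\log\log n\cdot\log\Delta)$ rounds. For $\Delta$ colors, the streaming algorithm of Assadi, Kumar and Mittal~\cite{AKM} yields a randomized protocol with $n\polylog n$ bits. Flin and Mittal~\cite[Problem~4]{FM} asked for the communication complexity of $\Delta$-coloring. They observed that Lov\'asz's proof of Brooks' Theorem~\cite{lovasz} gives a deterministic protocol with $O(n\log n+n\log^2\Delta)$ bits. To our knowledge, no better bound was known, even with randomness.

We answer their question for both randomized and deterministic protocols. All implicit constants in this paper are absolute.

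\begin{theorem}\label{thm:rand}
There is a zero-error randomized protocol that solves the $\Delta$-coloring problem with $O(n)$ bits of communication in expectation.
\end{theorem}

\begin{theorem}\label{thm:det}
There is a deterministic protocol that solves the $\Delta$-coloring problem with $O(n\log(2n/\Delta))$ bits of communication.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge2\Delta+2$. A protocol for the $\Delta$-coloring problem needs (i) $\Omega(n)$ bits if it is randomized and succeeds with probability at least $2/3$, and (ii) $\Omega(n\log(2n/\Delta))$ bits if it is deterministic.
\end{theorem}

Thus saving a color costs only a constant factor when randomness is allowed. Without randomness and for fixed $\Delta$, it raises the complexity from $\Theta(n)$ to $\Theta(n\log n)$.

\begin{remark}\label{rem:range}
Theorem~\ref{thm:lower} needs some restriction on $\Delta$. If $\Delta=n-1$, the players only have to find a non-edge, and Observation~\ref{obs:halving} below does this with $O(\log^2n)$ bits.
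\end{remark}

Both protocols first color all but $n/(\Delta+1)$ vertices and then repair the coloring. Section~\ref{sec:partial} provides the initial coloring and describes the sets on which repairs are possible. Theorem~\ref{thm:det} is proved in Section~\ref{sec:det}, and Theorem~\ref{thm:rand}, which takes most of the work, in Section~\ref{sec:rand}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:remarks} discusses rounds and open questions.

\section{Partial colorings and reducible sets}\label{sec:partial}

Logarithms are in base $2$ unless written $\ln$. For $S\subseteq V$, we write $N[S]$ for the set of vertices that are in $S$ or have a neighbor in $S$, and we call $S$ \emph{connected} if $G[S]$ is connected. A \emph{partial coloring} is a proper coloring of an induced subgraph of $G$ with colors in $[\Delta]$, known to both players. Its uncolored vertices are called \emph{holes}.

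We will often use the following binary search. Its application to coloring comes from~\cite{ACGS}; see also~\cite{FM}.

\begin{observation}[Halving]\label{obs:halving}
Let $f$ be an integer function with positive sum on a finite set $I$. An element $x$ with $f(x)>0$ can be found by computing the sum of $f$ on at most $\lceil\log|I|\rceil$ subsets of $I$.
\end{observation}

Indeed, one repeatedly splits the current set in half and keeps a half with positive sum. For example, let $v$ be a vertex, let $I$ be a set of colors, and let $f(c)$ be $1$ minus the number of neighbors of $v$ colored $c$. Since the edges are partitioned, the players count neighbors by adding their own counts. So with $O(\log^2(2|I|))$ bits they can test whether fewer than $|I|$ neighbors of $v$ have a color in $I$ and, if so, find a color in $I$ that is absent from $N(v)$.

For Theorem~\ref{thm:rand}, we could get an initial partial coloring from Theorem~\ref{thm:FM}. For Theorem~\ref{thm:det} we need a deterministic substitute. It combines the use of small sub-palettes, as in~\cite{FM}, with Newman's sampling argument~\cite{newman}.

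\begin{lemma}\label{lem:start}
There is a deterministic protocol that finds a partial coloring with at most $n/(\Delta+1)$ holes using $O(n)$ bits.
\end{lemma}

\begin{proof}
It suffices to find a $(\Delta+1)$-coloring, since we can then erase its smallest class and rename the colors. Let $J=\lfloor\log(\Delta+1)\rfloor$. The palette $[\Delta+1]$ is the only interval of level $J$, and each interval of level $j\ge1$ is split as evenly as possible into two intervals of level $j-1$. An interval of level $j$ has between $2^j$ and $2^{j+1}$ colors.

A \emph{seed} gives each vertex $v$ a color $c(v)\in[\Delta+1]$ and a number $\tau(v)\in[0,1]$. Let $I_j(v)$ be the interval of level $j$ containing $c(v)$, and let $\varepsilon_j=2^{-j/3}$. We say that $v$ is \emph{active} at level $j$ if $\tau(v)>\varepsilon_j$ or $j=J$. Given a seed, the players treat the levels $j=1,\dots,J$ in order. At level $j$ they consider each uncolored active vertex $v$ in turn. If fewer than $|I_j(v)|$ of its neighbors have a color in $I_j(v)$, they color $v$ from $I_j(v)$ by halving. After level $J$, every vertex is colored.

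It remains to agree on a seed for which this is cheap. Fix $v$ and $0\le j<J$, and write $I=I_j(v)$. Among the $d_A(v)$ neighbors $u$ of $v$ in Alice's graph, let $X_A$ count those that are active at level $j$ and have $c(u)\in I$. Alice calls $(v,j)$ \emph{bad} if $v$ is not active at level $j$ or if
\[
X_A\ \ge\ d_A(v)(1-\varepsilon_j)\frac{|I|}{\Delta+1}+\frac{\varepsilon_j|I|}{2}.
\]
Let $\Phi_A$ be the sum of $(j+1)^2$ over her bad pairs, and define $X_B$ and $\Phi_B$ likewise. If $(v,j)$ is bad for neither player, then $X_A+X_B<|I|$. Every vertex $u$ that gets a color in $I$ at a level at most $j$ is active at level $j$ and has $c(u)\in I$. Hence $v$ is colored by the end of level $j$. An attempt at level $j+1$ costs $O((j+1)^2)$ bits, so the total cost is $O(\Phi_A+\Phi_B)$.

For a uniformly random seed, conditioned on $c(v)$, the variable $X_A$ is binomial, and its mean is the first term on the right-hand side above. By Chebyshev's inequality, $(v,j)$ is bad for Alice with probability at most $\varepsilon_j+4/(\varepsilon_j^2|I|)\le5\cdot2^{-j/3}$. Thus $\E\Phi_A\le Cn$ for an absolute constant $C$. Say that Alice \emph{rejects} the seed if $\Phi_A>10Cn$, and similarly for Bob. Rejection depends only on the seed and the player's own edges, and has probability at most $1/10$.

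There are fewer than $2^{n^2}$ possible edge sets. By Hoeffding's inequality and a union bound, there is a fixed list of $O(n^2)$ seeds of which each player, whatever their input, rejects less than a third. Halving on this list finds a seed that neither rejects, using $O(\log^2n)=O(n)$ bits.
\end{proof}

A \emph{Gallai tree} is a connected graph whose blocks are complete graphs or odd cycles. As in the distributed algorithms of~\cite{GHKM} (see also~\cite{PS}), we repair colorings on subgraphs to which the following theorem applies.

\begin{theorem}[Borodin~\cite{borodin}, Erd\H{o}s, Rubin and Taylor~\cite{ERT}]\label{thm:ERT}
Let $K$ be a connected graph in which each vertex $x$ has a list of at least $\deg_K(x)$ colors. If some vertex $x$ has more than $\deg_K(x)$ colors, or if $K$ is not a Gallai tree, then $K$ can be properly colored from the lists.
\end{theorem}

\begin{definition}
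A connected set $S$ is \emph{reducible} if it contains a vertex of degree less than $\Delta$ in $G$, or if $G[S]$ is not a Gallai tree. A \emph{fork} at a vertex $z$ is an ordered triple of distinct neighbors of $z$ of which the first two are non-adjacent.
\end{definition}

By Theorem~\ref{thm:ERT}, if $S$ is reducible then every partial coloring of $G-S$ extends to $S$. A connected induced subgraph of a Gallai tree is a Gallai tree, so a connected superset of a reducible set is reducible. Since $G$ has no $K_{\Delta+1}$, every vertex of degree $\Delta$ has a fork.

\begin{lemma}\label{lem:three}
\leavevmode
\begin{itemize}
\item[a)] Let $X$ and $Y$ be disjoint connected sets joined by three distinct edges whose ends do not form a clique. Then $X\cup Y$ is reducible.
\item[b)] Let $S$ be connected, let $z\notin S$, and let $F$ be a fork at $z$ with $F\subseteq N[S]$. Then $S\cup F\cup\{z\}$ is reducible.
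\end{itemize}
\end{lemma}

\begin{proof}
Any two of the three edges lie on a cycle of $G[X\cup Y]$ that avoids the third. So the three edges lie in one block, and this block is not a cycle. It is not complete either, by the assumption on the ends. This proves a). For b), apply a) with $X=\{z\}$ and $Y=S\cup F$.
\end{proof}

\section{The case of deterministic protocols}\label{sec:det}

To \emph{query} a vertex $x$, both players announce their neighbors of $x$. If $x$ has degree $\Delta$, they also find a non-edge in $N(x)$ by halving on the $\binom\Delta2$ pairs, and complete it to a fork $F(x)$. Otherwise they set $F(x)=\emptyset$. There are at most $(en/\Delta)^\Delta$ sets of at most $\Delta$ vertices, so a query costs $O(\Delta\log(2n/\Delta))$ bits. We show that $O(n/\Delta)$ queries are enough to remove all holes.

\begin{algorithm}[ht]
\textbf{Input}: An instance $G$ of the $\Delta$-coloring problem.\\
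\textbf{Output}: A $\Delta$-coloring of $G$.
\begin{algorithmic}[1]
\State Compute a partial coloring by Lemma~\ref{lem:start}
\State $Q\gets$ the set of holes; query every vertex of $Q$
\While{some component $C$ of $G[Q]$ is not reducible}
  \State $x\gets$ a vertex of $N[C]\setminus C$
  \State Query $x$ and the vertices of $F(x)$
  \State For each $y\in F(x)$ that has a neighbor in $N[Q]\setminus\{x\}$, query one such neighbor $y'$
  \State Add to $Q$ all vertices queried in this iteration
\EndWhile
\State Uncolor $Q$ and extend the coloring to each component of $G[Q]$
\end{algorithmic}
\caption{\texttt{deterministic\_coloring}}\label{algo:det}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We analyze Algorithm~\ref{algo:det}, with all choices made by a fixed rule.

\medskip
\underline{Correctness of the protocol.}
Both players know all edges incident with $Q$, so after the first line only the queries require communication. The vertex $x$ exists. Otherwise $G[C]$ would be a $\Delta$-regular Gallai tree, and as $\Delta\ge3$, an end-block of it would be $K_{\Delta+1}$. When the loop ends, $Q$ contains all holes and its components are reducible and pairwise non-adjacent. Hence the last line produces a $\Delta$-coloring.

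\medskip
\underline{Communication analysis.}
Let $\beta$ be the number of components of $G[Q]$ that are not reducible. An iteration queries at most seven vertices, and together with $C$ they form a connected set $D$. So $\beta$ never increases. We claim that each iteration decreases $\beta$ or adds at least $\Delta-1$ vertices to $N[Q]$.

If $D$ contains a vertex of degree less than $\Delta$, or meets $N[C']$ for another component $C'$, then $\beta$ decreases. Suppose that neither happens. If some $y\in F(x)$ has no neighbor in $N[Q]\setminus\{x\}$, then its $\Delta-1$ neighbors other than $x$ are added to $N[Q]$. Otherwise all three vertices $y'$ are defined and lie in $N[C]\setminus\{x\}$. The set $S=C\cup\{y':y\in F(x)\}$ is then connected, avoids $x$, and satisfies $F(x)\subseteq N[S]$. By Lemma~\ref{lem:three}, $D$ is reducible, and $\beta$ decreases. This proves the claim.

There are therefore at most $n/(\Delta+1)+n/(\Delta-1)$ iterations. The $O(n/\Delta)$ queries cost $O(n\log(2n/\Delta))$ bits in total, and the first line costs $O(n)$ bits.
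\end{proof}

\section{The case of randomized protocols}\label{sec:rand}

With $O(n)$ bits the players cannot afford to learn neighborhoods, since naming one edge takes about $\log n$ bits. They work in phases instead. Each phase tries to remove a constant fraction of the holes, and phases become cheaper as the number $k$ of holes decreases.

Here is the outline of a phase. From each hole we run about $\sqrt{n/k}$ short random explorations. For a constant fraction of the holes, either an exploration runs into a reducible set or, by the birthday paradox, some explorations end at the same vertex. If they come from different holes, one hole can be merged into the other. If they come from the same hole, our way of sampling them ensures that they enclose a reducible set. The players run all explorations together and reveal only the multiset of their current states, which avoids the factor $\log n$.

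Throughout this section $1\le k\le n/(\Delta+1)$. We fix a sufficiently large absolute constant $M_0$ and put
\[
M=\max\{\lceil n/k\rceil,M_0\},\qquad \delta=\frac1{100M},\qquad q=\lceil\sqrt M\log M\rceil,
\]
\[
r=\lceil288\ln(101M)\rceil,\qquad s=9r+4,\qquad b=\lceil(8s+3)\log M\rceil.
\]
Note that $M\ge\Delta+1$.

\subsection{Exploring from a hole}

We first describe the explorations without regard to communication. To \emph{open} a vertex $y$ means the following. If $y$ has degree less than $\Delta$, the exploration stops and returns the symbol $\bot$. Otherwise a fork $F(y)$ at $y$ is chosen by a \emph{fork rule}, which may be any fixed function of the sequence of vertices opened so far.

\begin{algorithm}[ht]
\textbf{Input}: A vertex $v$, called the root, and a word $w\in\{1,2,3\}^r$.\\
\textbf{Output}: A vertex, called the endpoint of $w$, or $\bot$.
\begin{algorithmic}[1]
\State Open $v$; \ $S\gets\{v\}$; \ $z\gets$ the first vertex of $F(v)$
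\For{$j$ from $1$ to $r$}
  \State Open $z$; \textbf{if} $F(z)\subseteq N[S]$ \textbf{then return} $\bot$
  \State $z'\gets$ the first vertex of $F(z)\setminus N[S]$
  \State Open $z'$; \textbf{if} $F(z')\subseteq N[S\cup\{z\}]$ \textbf{then return} $\bot$
  \State $z''\gets$ the first vertex of $F(z')\setminus N[S\cup\{z\}]$
  \State Open $z''$; \ $e_1,e_2,e_3\gets$ the edges from $z''$ to $F(z'')$
  \If{$z'\in F(z'')$}
    \State Replace the edge $z''z'$ by $z'y$, where $y$ is the first vertex of $F(z')\setminus\{z,z''\}$
  \EndIf
  \State $S\gets S\cup\{z,z',z''\}$
  \State $z\gets$ the end of $e_{w_j}$ outside $S$
\EndFor
\State \Return $z$
\end{algorithmic}
\caption{\texttt{explore}}\label{algo:explore}
\end{algorithm}

The \emph{trail} of $w$ consists of $v$ and all vertices of the forks chosen by Algorithm~\ref{algo:explore}. Each opened vertex other than $v$ lies in an earlier fork, and at most $3r+1$ vertices are opened. So the trail is connected and has at most $s$ vertices.

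\begin{definition}
A \emph{certificate} for a root $v$ is either
\begin{itemize}
\item[a)] one word whose exploration returns $\bot$, or
\item[b)] four words $w^1,w^2,w^3,w^4$ with respective prefixes $u1,u2,u1,u3$ for some word $u$, such that $w^1$ and $w^2$ have the same endpoint in $V$, and so do $w^3$ and $w^4$. We allow $w^1=w^3$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:certificate}
Algorithm~\ref{algo:explore} is well defined, and the union of the trails of a certificate is reducible.
\end{lemma}

\begin{proof}
We show by induction that, at the start of each iteration, $S$ is connected and $z\in N[S]\setminus S$. Suppose that an iteration is completed, and put $S'=S\cup\{z,z',z''\}$. The vertex $z''$ has no neighbor in $S\cup\{z\}$, and $z'$ has none in $S$. Hence $e_1,e_2,e_3$ are distinct edges, each with exactly one end in the connected set $S'$. This proves the invariant. Moreover, the ends of these edges include all of $F(z'')$, so they do not form a clique.

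If an exploration returns $\bot$, then its trail contains a vertex of degree less than $\Delta$, or a set to which Lemma~\ref{lem:three}~b) applies. In both cases the trail is reducible.

Now consider a certificate of type b). In iteration $|u|+1$, the four explorations have the same set $S'$ and the same edges $e_1,e_2,e_3$. Let $y_i$ be the end of $e_i$ outside $S'$. For a word with prefix $ui$, the vertices added to $S$ in later iterations form, together with the endpoint, a connected set that contains $y_i$ and avoids $S'$. Let $Y$ be the union of these four sets. The common endpoints and the vertex $y_1$ make $Y$ connected, and $Y$ contains $y_1,y_2,y_3$. By Lemma~\ref{lem:three}~a), $S'\cup Y$ is reducible. The union of the trails is a connected superset of it.
\end{proof}

\subsection{Finding collisions}

We use the birthday paradox in the following form.

\begin{lemma}\label{lem:birthday}
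Let $\nu,\lambda_1,\dots,\lambda_t$ be probability distributions on a finite set, and let $\lambda=\sum_i\lambda_i$. Let $\alpha$ be a non-negative function with sum at least $1/32$, such that $\alpha\le\min(\nu,\lambda)$ and $\lambda(x)\ge\delta/32$ whenever $\alpha(x)>0$. Draw $q$ samples from each of the $t+1$ distributions, all independently. With probability at least $3/4$, some point of the support of $\alpha$ is drawn both from $\nu$ and from one of the $\lambda_i$.
\end{lemma}

\begin{proof}
Draw the samples from $\nu$ one at a time, and let $X$ be the set of points of the support of $\alpha$ seen so far. Call a draw \emph{useful} if it enlarges $X$ or if $\alpha(X)\ge1/64$ already holds. Whatever the earlier draws, a draw is useful with probability at least $1/64$. By the Chernoff bound, at least $q/128$ draws are useful, except with probability $e^{-\Omega(q)}$. In that case $\alpha(X)\ge1/64$ or $|X|\ge q/128$ at the end, and so $\lambda(X)\ge\min\{1/64,\,q\delta/4096\}$.

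The other samples all miss $X$ with probability $\prod_i(1-\lambda_i(X))^q\le e^{-q\lambda(X)}$. Since $q^2\delta\ge(\log^2M)/100$, the total probability of failure is at most $1/4$ when $M_0$ is large enough.
\end{proof}

A \emph{batch} is a random family of $4q$ words of length $r$, drawn as follows. The first $q$ words are uniform and independent. Next we choose $j\in\{0,\dots,r-1\}$ uniformly, and a uniform word $u$ of length $j$. For each $i\in\{1,2,3\}$, we then draw $q$ independent uniform words with prefix $ui$.

Let $R$ be a set of roots, each with a fixed fork rule and its own independent batch. A root \emph{succeeds} if its batch contains a certificate, or if one of its words has the same endpoint in $V$ as a word of another root.

\begin{lemma}\label{lem:collision}
The expected number of roots that succeed is at least $(|R|-k/10)/32$.
\end{lemma}

\begin{proof}
For $v\in R$, let $\mu_v$ be the distribution on $V\cup\{\bot\}$ of the output of \texttt{explore}$(v,w)$ for a uniform word $w$. Let $\sigma=\sum_{v\in R}\mu_v$. A vertex $x$ is \emph{rare} if $\sigma(x)<2\delta$. It is \emph{heavy} for $v$ if $\mu_v(x)\ge\delta$, and \emph{shared} for $v$ if it is neither rare nor heavy for $v$.

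The rare vertices have total $\sigma$-mass at most $2\delta n\le k/50$. So they have $\mu_v$-mass at most $1/4$ for all but at most $k/10$ roots $v$. Fix a root $v$ with this property. It suffices to show that $v$ succeeds with probability at least $1/32$. One of the following three cases holds.

\medskip
\underline{Case $\mu_v(\bot)\ge1/4$.} The first word of the batch is a certificate with probability at least $1/4$.

\medskip
\underline{Case where the shared vertices have $\mu_v$-mass at least $1/4$.} Let $\alpha$ be the restriction of $\mu_v$ to these vertices, and let $\lambda=\sigma-\mu_v$. For a shared vertex $x$ we have $\lambda(x)>\delta>\mu_v(x)$. Lemma~\ref{lem:birthday}, applied to the first $q$ words of every batch, shows that $v$ succeeds with probability at least $3/4$.

\medskip
\underline{Case where the heavy vertices have $\mu_v$-mass at least $1/4$.} Let $W$ be the set of these vertices, so that $|W|\le1/\delta$. For a uniform word $w$, let $Z$ be its endpoint if it has one in $W$, and a new symbol $*$ otherwise. The entropy of $Z$, in nats, is at most $\ln(101M)\le r/288$.

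Let $\nu_u$ be the distribution of $Z$ given that $w$ has prefix $u$, and let $u$ be random as in the definition of a batch. By the chain rule for mutual information,
\[
\E_u\Big[\frac13\sum_{i=1}^3D_{\mathrm{KL}}(\nu_{ui}\,\|\,\nu_u)\Big]
=\frac1r\sum_{j=0}^{r-1}I(Z;w_{j+1}\mid w_1,\dots,w_j)=\frac{I(Z;w)}r\le\frac1{288}.
\]
Pinsker's inequality $d_{\mathrm{TV}}\le\sqrt{D_{\mathrm{KL}}/2}$ and Jensen's inequality then give
\[
\E_u\Big[\sum_{i=1}^3d_{\mathrm{TV}}(\nu_{ui},\nu_u)\Big]\le\frac3{\sqrt{576}}=\frac18.
\]
Put $\omega(u)=\sum_{x\in W}\min_i\nu_{ui}(x)$. We have $\omega(u)\ge\nu_u(W)-\sum_id_{\mathrm{TV}}(\nu_{ui},\nu_u)$, and $\E_u[\nu_u(W)]=\mu_v(W)\ge1/4$. Hence $\E_u[\omega(u)]\ge1/8$. Since $\omega(u)\le1$, it follows that $\omega(u)\ge1/16$ with probability at least $1/16$.

Fix such a prefix $u$. For $x\in W$, let $\alpha(x)=\min_i\nu_{ui}(x)$ if this minimum is at least $\delta/32$, and let $\alpha$ be zero everywhere else. The sum of $\alpha$ is at least $1/16-|W|\delta/32\ge1/32$. Apply Lemma~\ref{lem:birthday} to $\nu_{u1}$ and $\nu_{u2}$, and again to $\nu_{u1}$ and $\nu_{u3}$. With probability at least $1/2$ both collisions occur, and the batch contains a certificate of type b). So $v$ succeeds with probability at least $1/32$.
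\end{proof}

\subsection{Running the explorations together}\label{sec:tokens}

A \emph{token} is a pair consisting of a vertex and a memory of $B=\polylog M$ bits. The players maintain a multiset of $t\ge k$ tokens that is known to both. In a \emph{move}, one player replaces each token by a new one, computed from the old token, that player's edges and common knowledge. The player then announces the new multiset, without saying which token came from which. There are
\[
\binom{n2^B+t-1}{t}\le\big(e(M2^B+1)\big)^t
\]
possible multisets, since $n/t\le M$. So a move costs $t\polylog M$ bits.

The players move alternately. Each token can thus run its own program, in which the following operations take $O(1)$ moves. At a vertex $x$, a token can read any common knowledge about $x$. It can count the neighbors of $x$ in any set determined by its state and common knowledge, as the players add their counts to its memory. If that count is positive, it can step to one of these neighbors.

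A token may not have room to store an element of $[n]$. The players therefore draw a public uniformly random map $h:V\to\{0,1\}^b$, and tokens refer to a vertex $x$ by its \emph{name} $h(x)$. A hole $v$ is \emph{clean} if $h$ is injective on the ball of radius $4s$ around $v$ in $G$, and \emph{dirty} otherwise. This ball has at most $(\Delta+1)^{4s}\le M^{4s}$ vertices, so
\begin{equation}\label{eq:dirty}
\Pr[v\text{ is dirty}]\le M^{8s}2^{-b}\le M^{-3}.
\end{equation}

To find their first fork, the tokens need some help. The players draw a public uniformly random subset $P\subseteq V$. Let $\pi(x)$ be the parity of $|N[x]\cap P|$. A hole $v$ is \emph{ready} if it has degree less than $\Delta$ or a neighbor $y$ with $\pi(y)\ne\pi(v)$. A vertex $v$ of degree $\Delta$ has a fork, and hence a neighbor $y$ with $N[y]\neq N[v]$. Therefore
\begin{equation}\label{eq:ready}
\Pr[v\text{ is ready}]\ge1/2.
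\end{equation}

\begin{lemma}\label{lem:token}
Let $H$ be the set of holes, and suppose that both players know $N[H]$ and the values of $\pi$ on it. Each clean and ready hole $v$ has a fork rule, depending only on $G$, $h$ and $P$, for which a token starting at $v$ can do each of the following with $\polylog M$ moves and memory.
\begin{itemize}
\item[a)] Given a word $w$, run \texttt{explore}$(v,w)$, visit the whole trail, and return to $v$ holding $w$ and the name of its endpoint, or $\bot$.
\item[b)] Given a certificate, visit the union $T$ of its trails and compute a coloring of $T$ that properly extends the current partial coloring of $G-T$.
\end{itemize}
\end{lemma}

\begin{proof}
All vertices considered below are within distance $s+1$ of $v$, so their names are distinct. The token stores the names of the vertices of the trail. With each vertex other than $v$ it stores a \emph{parent}, namely the first opened vertex whose fork contains it. It can therefore walk between any two stored vertices. By counting, it can compute degrees and test whether stored vertices are adjacent.

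Suppose that $A$ and $A'$ are sets with $|A|>|A'|$, and that the token can count the elements of each whose names have a given prefix. Then halving on $\{0,1\}^b$ gives it the name of a vertex of $A\setminus A'$. In particular, taking $A'=\emptyset$, it can find a neighbor in a given set if there is one.

For a), it remains to find a fork at an opened vertex of degree $\Delta$. Two non-adjacent neighbors are enough, as any third neighbor completes them to a fork.

At the root, the token finds a neighbor $y$ with $\pi(y)\ne\pi(v)$. We have $|N[v]\cap P|\ne|N[y]\cap P|$ and $|N[v]|\ge|N[y]|$. So $|N[v]\cap P'|>|N[y]\cap P'|$ for some $P'\in\{P,V\setminus P\}$. Halving gives a vertex $x\in N[v]\setminus N[y]$, and $x,y$ are non-adjacent neighbors of $v$.

At any other opened vertex $y$, let $p$ be its parent, and let $a,a'$ be the first two vertices of $F(p)$. If both are neighbors of $y$, we are done. Otherwise, since they are non-adjacent, one of them, say $a$, lies outside $N[y]$. Now
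\[
|N[y]|=\Delta+1>|N[p]\setminus\{a\}|,
\]
so halving gives a vertex $x\in N[y]$ outside $N[p]\setminus\{a\}$. As $x\neq a$, we get $x\notin N[p]$. Thus $x,p$ are non-adjacent neighbors of $y$.

For b), the token repeats the explorations of the certificate and learns $G[T]$, which has at most $4s$ vertices. For each $x\in T$, it then builds a list of
\[
\min\{\Delta-|N(x)\setminus T|,\ \deg_{G[T]}(x)+1\}
\]
colors that are absent from $N(x)\setminus T$. While this list is incomplete, more than $|N(x)\setminus T|$ colors are outside it, so halving on those colors finds the next one. The list has at least $\deg_{G[T]}(x)$ colors, and more if $x$ has degree less than $\Delta$ in $G$. By Lemma~\ref{lem:certificate} and Theorem~\ref{thm:ERT}, $G[T]$ can be colored from these lists. The token takes the first such coloring.
\end{proof}

Tokens from dirty holes run the same programs but may go wrong. We make a token stay where it is, for good, if an operation fails or if it would exceed the bounds of Lemma~\ref{lem:token}. Tokens at a hole that is not ready stay idle.

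\subsection{Removing the holes}

Algorithm~\ref{algo:phase} describes one phase. A token \emph{proposes} a color for a vertex by standing on that vertex with the color flagged in its memory, so that both players see it. No token may make more than $4s$ proposals.

\begin{algorithm}[ht]
\textbf{Input}: A partial coloring whose set of holes $H$ has size $k$, where $1\le k\le n/(\Delta+1)$.\\
\textbf{Output}: A partial coloring.
\begin{algorithmic}[1]
\State Draw $h$, $P$ and a batch for each hole; announce $N[H]$ and the values of $\pi$ on it\label{line:setup}
\State From each hole, launch one token per word of its batch, as in Lemma~\ref{lem:token}~a)\label{line:explore}
\State $U\gets$ the set of vertices occupied by a token at some time
\For{$i$ from $1$ to $b$}\label{line:for}
  \State $L_0\gets$ the current holes whose name has $i$-th bit $0$
  \State $L_j\gets$ the vertices at distance $j$ from $L_0$ in $G[U]$, for $1\le j\le4s$
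  \State Uncolor $L_1,\dots,L_{4s}$, then color them greedily in the order $L_{4s},\dots,L_1$\label{line:greedy}
\EndFor\label{line:endfor}
\State Launch one token from each $v\in H$. It acts only if $v$ is still a hole and the tokens that ended at $v$ in line~\ref{line:explore} report a certificate. In that case it colors the union $T_v$ of the trails of this certificate as in Lemma~\ref{lem:token}~b), and proposes these colors\label{line:propose}
\State Give each vertex that received proposals one of the proposed colors
\State Uncolor every such vertex that now lies on a monochromatic edge\label{line:check}
\end{algorithmic}
\caption{\texttt{repair\_phase}}\label{algo:phase}
\end{algorithm}

The loop combines greedy coloring towards a root, as in Lov\'asz's proof~\cite{lovasz}, with the bit-by-bit construction of ruling sets of Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP}.

\begin{lemma}\label{lem:phase}
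Algorithm~\ref{algo:phase} always returns a partial coloring, and uses $O\big(n(k\Delta/n)^{1/3}\big)$ bits. With probability at least $1/480$, this coloring has at most $0.999k$ holes.
\end{lemma}

\begin{proof}
We count the holes first and the bits afterwards.

\medskip
\underline{Correctness of the protocol.}
When a vertex of $L_j$ is colored in line~\ref{line:greedy}, it has an uncolored neighbor in $L_{j-1}$, so halving finds a color for it. Hence the loop keeps the coloring proper and creates no holes. Line~\ref{line:check} makes the final coloring proper, whatever the tokens have proposed.

Let $R$ be the set of clean and ready holes. By \eqref{eq:dirty} and \eqref{eq:ready}, $\E|R|\ge0.4k$. Once $h$ and $P$ are fixed, so are $R$ and its fork rules, and the batches are independent of them. Let $Y$ be the number of roots in $R$ that succeed. Lemma~\ref{lem:collision} gives $\E Y\ge0.3k/32\ge k/120$. As $Y\le k$, we obtain
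\begin{equation}\label{eq:Y}
\Pr[Y\ge k/240]\ge1/240.
\end{equation}

Let $K\subseteq H$ be the set of holes that are colored during the loop, and call the other holes \emph{survivors}. We claim that
\begin{equation}\label{eq:far}
\text{in $G[U]$, a clean survivor is at distance more than $4s$ from every other survivor.}
\end{equation}
Otherwise the two survivors have distinct names, which differ in some bit $i$. In iteration $i$, one of them is in $L_0$ and the other is in $L_1\cup\dots\cup L_{4s}$. The latter gets colored, a contradiction.

Suppose that a survivor $v\in R$ shares an endpoint with another root $v'\in R$. Both trails lie in $U$, so $v$ and $v'$ are within distance $2s$ in $G[U]$. By \eqref{eq:far}, $v'\in K$, and distinct survivors $v$ give distinct roots $v'$. There are thus at most $|K|$ such survivors. Consequently, at least $Y-2|K|$ survivors in $R$ have a certificate in their batch.

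Call a hole \emph{faulty} if it is dirty, or if a token from a dirty hole ends on it in line~\ref{line:explore}. If there are $d$ dirty holes, then the number $f$ of faulty holes is at most $(4q+1)d$. At a hole that is not faulty, all reports come from its own tokens and are accurate. For such a hole, every vertex of $T_v$ is within distance $s$ of $v$ in $G[U]$. By \eqref{eq:far}, the sets $T_v$ of the survivors that are not faulty are pairwise disjoint and non-adjacent. Adopting only their proposals would therefore give a proper partial coloring, and would reduce the number of holes from $k$ by at least
\[
|K|+\max\{0,\,Y-2|K|-f\}\ \ge\ (Y-f)/2.
\]
The faulty holes make at most $4sf$ proposals. Every monochromatic edge has an end that received one of them, so each of these proposals accounts for at most $\Delta+1$ vertices uncolored in line~\ref{line:check}. Altogether, the number of holes decreases by at least
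\[
Y/2-\big(1+4s(\Delta+1)\big)(4q+1)d\ \ge\ Y/2-M^2d,
\]
where we used $\Delta+1\le M$ and $M\ge M_0$. By \eqref{eq:dirty} and Markov's inequality, $M^2d>k/1000$ with probability at most $1000/M\le1/480$. Together with \eqref{eq:Y}, this shows that with probability at least $1/480$ the decrease is at least $k/480-k/1000\ge k/1000$.

\medskip
\underline{Communication analysis.}
Let $\theta=k\Delta/n\le1$. In line~\ref{line:setup}, each player announces a set of at most $k\Delta$ vertices, and then one parity bit for each vertex of $N[H]$. This takes $O(n\theta\log(2/\theta))=O(n\theta^{1/3})$ bits.

Lines~\ref{line:explore} and~\ref{line:propose} consist of $\polylog M$ moves of $4qk$ and $k$ tokens, respectively. They cost $kq\polylog M$ bits, and also $|U|\le kq\polylog M$. To compute a layer $L_j$, each player sends one bit per vertex of $U$, saying whether they hold an edge from that vertex to $L_{j-1}$. Coloring a vertex costs $O(\log^2\Delta)$ bits. So the loop costs $O(b|U|(s+\log^2\Delta))$ bits. Line~\ref{line:check} needs two bits per proposal.

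As $\Delta<M=O(n/k)$, everything after line~\ref{line:setup} costs $k\sqrt M\polylog M=O(kM^{2/3})=O(n\theta^{1/3})$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The players start from the partial coloring of Lemma~\ref{lem:start} and repeat Algorithm~\ref{algo:phase}, with fresh coins, until no hole is left. They keep the result of a phase if it reduces the number of holes by a factor of $0.999$ or better, and otherwise return to the previous coloring. The output is always a proper $\Delta$-coloring.

After $i$ phases have been kept, we have $k\Delta/n\le0.999^i$. By Lemma~\ref{lem:phase}, the expected number of phases until the next one is kept is at most $480$. The expected communication is therefore
\[
O(n)+\sum_{i\ge0}480\cdot O\big(n\cdot0.999^{i/3}\big)=O(n).\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:lower} (lower bounds)}\label{sec:lower}

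Part (i) is a counting argument. Part (ii) rests on the fact that a $\Delta$-coloring certifies the absence of $K_{\Delta+1}$. It uses the rank method of Mehlhorn and Schmidt~\cite{MS} and a weak form of Bollob\'as' set-pair inequality~\cite{bollobas}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n$ is large. A deterministic protocol that uses at most $c$ bits has at most $2^{c+1}$ transcripts.

\medskip
\underline{Randomized protocols.}
Let $m=\lfloor n/\Delta\rfloor\ge2$. Choose a uniformly random ordered partition of $[m\Delta]$ into $m$ sets of size $\Delta$. Give Alice a clique on each set, and give Bob no edges. A fixed $\Delta$-coloring is proper for at most $(m!)^\Delta$ of the $\prod_{i=1}^m\binom{i\Delta}\Delta$ partitions. So it is proper with probability at most
\[
\prod_{i=2}^m\ \prod_{t=0}^{\Delta-1}\frac{\Delta-t}{\Delta-t/i}\ \le\ (2/3)^{(m-1)\Delta/3}\ \le\ (2/3)^{n/9}.
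\]
Here we used that each factor is at most $1$, and at most $2/3$ when $t\ge\Delta/2$, and that $n<(m+1)\Delta\le3(m-1)\Delta$. Once the coins are fixed, Bob's output depends only on the transcript. A protocol with $c$ bits thus succeeds with probability at most $2^{c+1}(2/3)^{n/9}$, which forces $c=\Omega(n)$. By Markov's inequality, the same bound holds for the expected cost.

\medskip
\underline{Deterministic protocols.}
Now let $m=\lfloor n/(\Delta+1)\rfloor\ge2$. Arrange $m(\Delta+1)$ vertices in rows $0,\dots,\Delta$ of size $m$, and leave the other vertices isolated. A \emph{transversal} is a set with one vertex in each row. A \emph{tiling} is a partition $\mathcal P=(P_1,\dots,P_m)$ of the rows' vertices into transversals, where $P_i$ contains the $i$-th vertex of row $0$. There are $(m!)^\Delta$ tilings.

Alice receives a tiling $\mathcal P$ and a set $I\subseteq[m]$. Her edges join the vertices of $P_i$ that lie in consecutive rows, for each $i\in I$. Bob receives a tiling $\mathcal Q$. His edges join the vertices of $Q_i$ that lie in non-consecutive rows, for each $i\in[m]$. The two edge sets are disjoint. A vertex has no neighbor in its own row and at most one in each other row, so the maximum degree is at most $\Delta$, and any $K_{\Delta+1}$ is a transversal.

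Since $\Delta\ge3$, the path on $\Delta+1$ vertices and its complement are both connected. Hence the graph contains $K_{\Delta+1}$ if and only if $P_i=Q_i$ for some $i\in I$. Call the pair of inputs \emph{valid} if this does not happen, and let $A$ be the $0/1$ matrix indicating the valid pairs. For all tilings $\mathcal P$ and $\mathcal Q$,
\[
\sum_{I\subseteq[m]}(-1)^{|I|}A\big[(\mathcal P,I),\mathcal Q\big]=\prod_{i=1}^m\big(1-\mathbf 1[P_i\ne Q_i]\big)=\mathbf 1[\mathcal P=\mathcal Q].
\]
So $A$ has rank $(m!)^\Delta$ over the reals.

Consider a deterministic protocol with $c$ bits. Divide the valid pairs into classes according to their transcript and their output. Let $(x,y)$ and $(x',y')$ be valid pairs with the same transcript. If $(x,y')$ is valid, then it has this transcript too, and so Alice answers as on $(x,y)$ while Bob answers as on $(x',y')$. This has two consequences.

First, suppose that the two pairs have the same output. This coloring is proper on the edges of $x$ and on those of $y'$. So $(x,y')$ is valid, and it lies in the same class. Each class is therefore a combinatorial rectangle, and the rank of $A$ is at most the number of classes.

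Second, if the two outputs differ, then $(x,y')$ is not valid. We deduce that a transcript has at most $4^m$ classes. Choose one pair from each of its classes, and paint every transversal red or blue, independently and uniformly. For a chosen pair $((\mathcal P,I),\mathcal Q)$, consider the event that all $P_i$ with $i\in I$ are red and all $Q_i$ are blue. As the pair is valid, this event has probability at least $4^{-m}$. The events of two chosen pairs are disjoint, because some transversal belongs to Alice in the first pair and to Bob in the second. So at most $4^m$ pairs were chosen.

We conclude that $2^{c+1}4^m\ge(m!)^\Delta\ge m^{m\Delta/2}$. For large $n$ we have $\Delta\log m\ge10$, and then $c\ge\frac14m\Delta\log m$. Finally, $m\Delta\ge3n/8$ and $2n/\Delta\le4m\le m^3$, so $c=\Omega(n\log(2n/\Delta))$.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{Bounding the number of rounds}

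The protocol of Theorem~\ref{thm:rand} can be made to run in $\polylog n$ expected rounds, still with $O(n)$ expected bits. First, replace Lemma~\ref{lem:start} by the $(\Delta+1)$-coloring protocol of~\cite{CMNS} mentioned in the introduction. There are $O(\log n)$ phases in expectation, and each takes $\polylog n$ rounds apart from line~\ref{line:greedy}.

In that line, color each layer by parallel random trials, as in~\cite{johansson,CMNS}. In a trial, each uncolored vertex of the layer takes part with probability $1/2$. If it does, it picks a color absent from its neighborhood by halving under its own random ordering of the palette, and keeps this color unless a neighbor picked the same one. By symmetry, the pick is uniform among the absent colors. A vertex has more absent colors than uncolored neighbors in its layer, so a trial colors it with probability at least $1/4$. In expectation, a layer therefore needs $O(\log n)$ trials of $O(\log\Delta)$ rounds each, and a vertex costs $O(\log^2\Delta)$ bits as before.

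\subsection{Perspectives}

Our upper bounds hold for all $3\le\Delta<n$, but the lower bounds require $n\ge2\Delta+2$. We have not determined how the complexity falls to the polylogarithmic bound of Remark~\ref{rem:range} as $\Delta$ approaches $n$. We also do not know whether $O(n)$ bits can be achieved in a number of rounds as small as that obtained in~\cite{CMNS} for $\Delta+1$ colors.

\end{document}
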